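\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Roman{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\res}[1]{\operatorname{res}\widehat{#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\FC}{\mathcal{F}_C}
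\newcommand{\FCcot}{\mathcal{F}_C^{\mathrm{cot}}}
\newcommand{\IC}{\mathcal{I}_C}
\newcommand{\BC}{\mathcal{B}_C}
\newcommand{\GFC}{\mathcal{GF}_C}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The AB-Context of $\mathrm{G}_C$-Flat Modules]
{A Short Proof that $\mathrm{G}_C$-Flat Modules\\ Form a Weak AB-Context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a semidualizing module over a commutative noetherian ring.
We give a short proof of the theorem of Sather-Wagstaff, Sharif and White
that places the $\mathrm{G}_C$-flat modules in a weak AB-context.
It rests on one lemma about short exact sequences, applied to the category
of modules and to its opposite, and on the embedding of a flat module in its
double character module. The same lemma shortens the proof of their
stability theorem.
\end{abstract}

\maketitle

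\section*{Introduction}

Let $R$ be a commutative noetherian ring. The G-dimension of Auslander and
Bridger~\cite{ABr} is an invariant of finitely generated $R$-modules, and the
Gorenstein flat modules of Enochs, Jenda and Torrecillas~\cite{EJT} carry it
over to arbitrary modules. Holm and J\o rgensen~\cite{HJ} define a version
relative to a semidualizing module $C$, the $\mathrm{G}_C$-flat modules.
Sather-Wagstaff, Sharif and White~\cite{SSW} show that the approximation theory
of Auslander and Buchweitz~\cite{ABu} applies to these modules.
Our aim is to prove their theorem directly from the definitions.

Write $\GFC$ for the category of $\mathrm{G}_C$-flat modules, $\FCcot$ for that
of the modules $C\otimes_RF$ with $F$ flat and cotorsion, and $\res{\cX}$ for
that of the modules with a finite resolution by modules in $\cX$.
Section~\ref{sec1} has the definitions. The main theorem of~\cite{SSW}, which
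we prove in~\eqref{pfI}, states that $(\GFC,\res{\FCcot},\FCcot)$ is a weak
AB-context in the sense of Hashimoto~\cite{Has}.

\begin{intthm}\label{thmI}
The following hold for every semidualizing $R$-module $C$.
\begin{enumerate}[\quad\rm(a)]
\item The category $\GFC$ is closed under summands, extensions and kernels of
epimorphisms.
\item The category $\res{\FCcot}$ is contained in $\res{\GFC}$, and it is closed
under summands, extensions and cokernels of monomorphisms.
\item The category $\FCcot$ is an injective cogenerator for $\GFC$, and it equals
$\GFC\cap\res{\FCcot}$.
\end{enumerate}
\end{intthm}

The difficulty in~(a) is that $\mathrm{G}_C$-flat modules are defined by
coresolutions by $C$-flat modules, and maps into $C$-flat modules need not
extend as the horseshoe lemma requires. The proof in~\cite{SSW} therefore
passes to the ring $R\ltimes C$ by~\cite{HJ}, invokes Holm's duality between
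Gorenstein flat and Gorenstein injective modules~\cite[(3.6)]{Holm}, and then
uses the duals of closure results of White~\cite{Wh}. Its proof of~(b) uses
$C$-flat covers, the Auslander and Bass classes, and results of Takahashi and
White~\cite{TW}. Bennis, El Maaouy, Garc\'{\i}a Rozas and Oyonarte~\cite{BEGO2}
obtain the theorem in a more general setting. Starting from closure under
extensions, which is treated in~\cite{BEGO1}, they construct a perfect hereditary
cotorsion pair, compute its core, and apply the correspondence between Frobenius
pairs and weak AB-contexts~\cite[(5.4)]{BMPS}. That correspondence can also
replace the proof of~(b) in~\cite{SSW}, but it relies on Auslander--Buchweitz
approximations, and it takes~(a) and the cogenerator property as hypotheses.

We use none of these results. For a category $\cV$, let $\cL(\cV)$ consist of the
modules that have a coresolution by modules in $\cV$ in which all kernels are left
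Ext-orthogonal to $\cW=\FCcot$. A single horseshoe step shows that $\cL=\cL(\cW)$
is closed under extensions and that $\cL(\cL)=\cL$; the other two closure
properties are special cases of this equality. The category $\FC$ of $C$-flat
modules lies between $\cW$ and $\cL$, and so
$$\cL=\cL(\cW)\subseteq\cL(\FC)\subseteq\cL(\cL)=\cL.$$
The category $\cL(\FC)$ is $\GFC$. This proves~(a) and the cogenerator property
together, and the same lemma, read in the opposite category, leads to~(b).
Beyond basic homological algebra, the only input is the textbook material in
Fact~\ref{standard}.

Since $\cL(\cL)=\cL$ is itself a stability statement, the second theorem
of~\cite{SSW} now follows without the auxiliary categories $\cH_C^n(\cX)$ used
there; see~\eqref{pfII}. Here $\BC$ is the Bass class, and $\cG^n$ is the iterated
construction of Definition~\ref{defG}. Part~(b) uses two classical theorems on
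flat modules, as does the original proof; they are stated in Fact~\ref{flat}.

\begin{intthm}\label{thmII}
The following hold for every semidualizing $R$-module $C$ and all $n\geq1$.
\begin{enumerate}[\quad\rm(a)]
\item $\cG^n(\GFC\cap\BC)=\GFC\cap\BC$.
\item $\cG^n(\FCcot)=\GFC\cap\BC\cap\FC^{\perp}$, provided that $\dim(R)$ is finite.
\end{enumerate}
\end{intthm}

The ingredients have precedents. Categories like $\cL$, their closure properties
and the horseshoe step go back to Auslander and Reiten~\cite[(5.1)]{AR}.
Song, Zhao and Huang~\cite{SZH} study them in abelian categories and connect them
with weak AB-contexts. Stability theorems like $\cL(\cL)=\cL$ originate
in~\cite{SSW0}; see~\cite{BMS} for one-sided versions. The device of composing
two embeddings, with which the proof of Lemma~\ref{key} begins, appears
in~\cite[(4.6)]{SSW} and in work of Di, Liu and Chen~\cite[(4.5)]{DLC}.
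The passage between Tor and Ext in Lemma~\ref{props} is that
of~\cite[(3.22)]{Holm} and~\cite[(4.1), (5.1)]{SSW}. Our contribution is the
order of the argument. Stability is proved first, jointly with closure under
extensions, and it then takes the place of the duality, covering and
approximation theorems.

\section{Categories and Complexes}\label{sec1}

Here we fix terminology and record the standard facts that we need.

\begin{defn}
Subcategories are full, contain $0$, and are closed under isomorphisms.
We write $\cX\perp\cY$ when $\Ext^{\geq1}(X,Y)=0$ for all $X\in\cX$ and $Y\in\cY$,
and we allow a single object on either side. Set
$$\cX^\perp=\{N\mid\cX\perp N\}\qquad\text{and}\qquad
{}^\perp\cX=\{M\mid M\perp\cX\}.$$
Consider all exact sequences $0\to M'\to M\to M''\to0$. The subcategory $\cX$ is
\emph{closed under extensions} if $M',M''\in\cX$ implies $M\in\cX$;
under \emph{kernels of epimorphisms} if $M,M''\in\cX$ implies $M'\in\cX$; and
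under \emph{cokernels of monomorphisms} if $M',M\in\cX$ implies $M''\in\cX$.
Both ${}^\perp\cX$ and $\cX^\perp$ are closed under extensions and direct summands.
The first is also closed under kernels of epimorphisms, and the second under
cokernels of monomorphisms.

A subcategory $\cW\subseteq\cX$ is an \emph{injective cogenerator} for $\cX$ if
$\cX\perp\cW$ and every object of $\cX$ embeds in an object of $\cW$ with cokernel
in $\cX$. The subcategory $\res{\cX}$ consists of the objects $M$ that admit an exact
sequence $0\to X_n\to\cdots\to X_0\to M\to0$ with all $X_i\in\cX$.
\end{defn}

\begin{defn}
Throughout, $R$ is a commutative noetherian ring, and unadorned functors of
modules are taken over $R$. We fix a \emph{semidualizing} module $C$. Thus $C$ is
finitely generated, the homothety map $R\to\Hom(C,C)$ is bijective, and
$C\perp C$. A module $N$ is \emph{cotorsion} if $F\perp N$ for every flat module
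$F$. Up to isomorphism, set
\begin{align*}
\FC&=\{C\otimes F\mid\text{$F$ is flat}\},\\
\FCcot&=\{C\otimes F\mid\text{$F$ is flat and cotorsion}\},\\
\IC&=\{\Hom(C,I)\mid\text{$I$ is injective}\}.
\end{align*}
The category $\GFC$ of \emph{$\mathrm{G}_C$-flat} modules consists of the modules
$\Coker(X_1\to X_0)$, where $X$ is an exact complex such that $X_i$ is flat for
$i\geq0$, $X_i\in\FC$ for $i<0$, and $X\otimes J$ is exact for all $J\in\IC$.
The \emph{Bass class} $\BC$ consists of the modules $M$ such that $C\perp M$,
$\Tor_{\geq1}(C,\Hom(C,M))=0$, and the evaluation map $C\otimes\Hom(C,M)\to M$ is
bijective.
\end{defn}

\begin{fact}\label{standard}
Let $(-)^*=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$, an exact and faithful functor.
Let $M,N,F,I$ be modules with $F$ flat and $I$ injective, and let $i\geq0$.
The following can be found in~\cite[Sec.~3.2]{EJ}; the isomorphisms are natural.
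\begin{enumerate}[\quad\rm(a)]
\item $M$ is flat if and only if $M^*$ is injective, and $I^*$ is flat.
\item $\Ext^i(M,N^*)\cong\Tor_i(M,N)^*$. In particular, $N^*$ is cotorsion.
\item $C\otimes N^*\cong\Hom(C,N)^*$.
\item $\Tor_i(C,\Hom(N,I))\cong\Hom(\Ext^i(C,N),I)$.
\item $\Ext^i(C,N)\otimes F\cong\Ext^i(C,N\otimes F)$.
\end{enumerate}
\end{fact}

The \emph{cycles} of a complex $X$ are the modules $Z_i=\Ker(X_i\to X_{i-1})$.
The next lemma is the usual dimension shifting.

\begin{lem}\label{cycles}
Let $T$ be one of the functors $\Hom(-,N)$, $\Hom(N,-)$ and $-\otimes N$, and let
$T^j$ be its $j$th derived functor. Let $X$ be an exact complex with
$T^{\geq1}(X_i)=0$ for all $i\in\mathbb Z$. Then $T(X)$ is exact if and only if
$T^{\geq1}(Z_i)=0$ for all $i\in\mathbb Z$.
\end{lem}

\begin{proof}
The long exact sequences of $0\to Z_i\to X_i\to Z_{i-1}\to0$ identify the homology
modules of $T(X)$ with the modules $T^1(Z_i)$. For $j\geq1$ they also identify
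$T^{j+1}(Z_i)$ with the value of $T^j$ on an adjacent cycle.
\end{proof}

\section{Coresolutions by Self-Orthogonal Categories}\label{sec2}

This section is formal. We work in the category of $R$-modules or in its opposite,
and $\cW$ is any subcategory that is closed under finite direct sums and satisfies
$\cW\perp\cW$.

\begin{defn}\label{defL}
For a subcategory $\cV$, let $\cL(\cV)$ consist of the objects $M=M^0$ for which
there are exact sequences
$$0\to M^i\to V^i\to M^{i+1}\to0\qquad
\text{with $V^i\in\cV$ and $M^i\perp\cW$ for all $i\geq0$.}$$
Every $M^i$ then lies in $\cL(\cV)$. The operation $\cL(-)$ preserves inclusions,
and the sequences $0\to V\to V\to0\to0$ show that $\cV\subseteq\cL(\cV)$ whenever
$\cV\perp\cW$. Set $\cL=\cL(\cW)$. Then $\cW\subseteq\cL\subseteq\cL(\cL)$, and
$\cW$ is an injective cogenerator for $\cL$.
\end{defn}

Both theorems rest on the following lemma.

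\begin{lem}\label{key}
One has $\cL(\cL)=\cL$, and $\cL$ is closed under extensions, kernels of
epimorphisms and summands.
\end{lem}

\begin{proof}
Let $\cE$ consist of the objects built from $\cL(\cL)$ by finitely many extensions,
so that $\cE\perp\cW$. We claim that every $M\in\cE$ embeds in an object of $\cW$
with cokernel in $\cE$. We argue by induction on the number of extensions.

If $M\in\cL(\cL)$, there are embeddings $M\subseteq V\subseteq W$ with $V\in\cL$,
$W\in\cW$, $V/M\in\cL(\cL)$ and $W/V\in\cL$. Then $W/M$ is an extension of $W/V$ by
$V/M$, so it lies in $\cE$.

Now let $0\to A\to M\xrightarrow{\pi}B\to0$ be exact, where $A,B\in\cE$ have
embeddings $\alpha\colon A\to W_A$ and $\beta\colon B\to W_B$ as in the claim.
Since $\Ext^1(B,W_A)=0$, the map $\alpha$ extends to $\alpha'\colon M\to W_A$.
By the snake lemma, $(\alpha',\beta\pi)\colon M\to W_A\oplus W_B$ is a monomorphism
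whose cokernel is an extension of $\Coker(\beta)$ by $\Coker(\alpha)$.
This proves the claim.

Repeated use of the claim gives $\cE\subseteq\cL$. Hence $\cL=\cL(\cL)=\cE$, and
this category is closed under extensions.

If $0\to M'\to M\to M''\to0$ is exact with $M,M''\in\cL$, then $M'\perp\cW$.
This sequence, followed by those for $M''$, shows that $M'\in\cL(\cL)=\cL$.
If $A\oplus B\in\cL$, then $A\perp\cW$ and $B\perp\cW$. Alternating the split
sequences
$$0\to A\to A\oplus B\to B\to0\qquad\text{and}\qquad0\to B\to A\oplus B\to A\to0$$
shows that $A\in\cL(\cL)=\cL$.
\end{proof}

Finite resolutions are handled by reversing the arrows.

\begin{lem}\label{finite}
Assume that $\cW$ is a category of $R$-modules that is also closed under summands.
Then $\res{\cW}$ is closed under extensions, cokernels of monomorphisms and summands.
\end{lem}

\begin{proof}
Let $\cK$ consist of the modules $M=M_0$ for which there are exact sequences
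$$0\to M_{i+1}\to W_i\to M_i\to0\qquad
\text{with $W_i\in\cW$ and $\cW\perp M_i$ for all $i\geq0$.}$$
This is the category $\cL$ formed in the opposite category, so it has the three
stated closure properties by Lemma~\ref{key}. The long exact sequences of Ext give
the same properties for
$$\cD=\{M\mid\text{there is an $n\geq0$ with $\Ext^{>n}(M,N)=0$ for all
$N\in\cW^\perp$}\}.$$
It remains to see that $\res{\cW}=\cK\cap\cD$. The right side contains $\cW$ and is
closed under cokernels of monomorphisms, so it contains $\res{\cW}$.
Conversely, let $M\in\cK\cap\cD$, with $M_i$, $W_i$ and $n$ as above.
As $M_{n+1}\in\cW^\perp$, dimension shifting gives
$$\Ext^1(M_n,M_{n+1})\cong\Ext^{n+1}(M,M_{n+1})=0.$$
Thus $M_n$ is a summand of $W_n$. So $M_n\in\cW$, and $M\in\res{\cW}$.
\end{proof}

\section{The Weak AB-Context}\label{sec3}

From now on $\cW=\FCcot$. The first two lemmas show that Section~\ref{sec2} applies
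to this category.

\begin{lem}\label{bidual}
Let $F$ be flat, and let $F'$ be the cokernel of the natural embedding
$\delta_F\colon F\to F^{**}$. Then $F^{**}$ is flat and cotorsion, and $F'$ is flat.
Hence there is an exact sequence
\begin{equation}\tag{$\dagger$}\label{dag}
0\to C\otimes F\to C\otimes F^{**}\to C\otimes F'\to0
\end{equation}
with $C\otimes F^{**}\in\cW$ and $C\otimes F'\in\FC$.
\end{lem}

\begin{proof}
The module $F^{**}$ is flat and cotorsion by Fact~\ref{standard}(a,b).
The map $(\delta_F)^*$ is split by $\delta_{F^*}$, so its kernel $(F')^*$ is a
summand of the injective module $F^{***}$. Thus $F'$ is flat, and~\eqref{dag} is
exact because $\Tor_1(C,F')=0$.
\end{proof}

\begin{lem}\label{props}
Let $M$ be an $R$-module.
\begin{enumerate}[\quad\rm(a)]
\item One has $M\perp\cW$ if and only if $\Tor_{\geq1}(M,J)=0$ for all $J\in\IC$.
\item One has $\FC\perp\cW$, and $F\perp\cW$ for every flat module $F$.
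\item One has $\FC\subseteq\BC$, and $\cW$ is closed under finite direct sums and
summands.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $J=\Hom(C,I)$ with $I$ injective, Fact~\ref{standard}(a--c) gives
$J^*\cong C\otimes I^*\in\cW$. Conversely, if $F$ is flat and cotorsion, then
$\Ext^1(F',F)=0$, so $C\otimes F$ is a summand of
$C\otimes F^{**}\cong\Hom(C,F^*)^*$, where $F^*$ is injective.
Hence $M\perp\cW$ if and only if $M\perp J^*$ for all $J\in\IC$.
Now apply Fact~\ref{standard}(b).

(b) Both statements follow from~(a). Indeed, for $F$ flat, $I$ injective and
$i\geq1$, Fact~\ref{standard}(d) gives
$$\Tor_i(C\otimes F,\Hom(C,I))\cong F\otimes\Hom(\Ext^i(C,C),I)=0.$$

(c) Let $F$ be flat. By Fact~\ref{standard}(e), we have $C\perp C\otimes F$, and the
natural map $\eta\colon F\to\Hom(C,C\otimes F)$ is bijective. The evaluation map of
$C\otimes F$ is left inverse to $C\otimes\eta$, so $C\otimes F\in\BC$.
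Suppose that $F$ is also cotorsion and that $M$ is a summand of $C\otimes F$.
Then $M\in\BC$, and $\Hom(C,M)$ is a summand of $F$.
So $M\cong C\otimes\Hom(C,M)\in\cW$. Closure under finite sums is clear.
\end{proof}

In particular $\cW\perp\cW$, and we can form the categories of
Definition~\ref{defL}.

\begin{prop}\label{equal}
There are equalities $\GFC=\cL(\FC)=\cL$.
\end{prop}

\begin{proof}
Let $X$ be an exact complex in which each term is flat or in $\FC$.
By Lemmas~\ref{cycles} and~\ref{props}(a,b), the complexes $X\otimes J$ with
$J\in\IC$ are all exact if and only if all cycles of $X$ lie in ${}^\perp\cW$.
This gives $\GFC\subseteq\cL(\FC)$. For the reverse inclusion, splice the defining
sequences of a module $M\in\cL(\FC)$ with a free resolution of $M$. The syzygies of
$M$ lie in ${}^\perp\cW$ because $M$ does, so $M\in\GFC$.

Iterating~\eqref{dag} and using $\FC\perp\cW$, we get $\FC\subseteq\cL$.
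Lemma~\ref{key} now yields
\[\cL=\cL(\cW)\subseteq\cL(\FC)\subseteq\cL(\cL)=\cL.\qedhere\]
\end{proof}

\begin{para}\label{pfI}
\textit{Proof of Theorem~\ref{thmI}.}
Since $\GFC=\cL$, part~(a) is in Lemma~\ref{key}, and $\cW$ is an injective
cogenerator for $\GFC$ by Definition~\ref{defL}. The inclusion $\cW\subseteq\GFC$
gives $\res{\cW}\subseteq\res{\GFC}$, and the rest of~(b) is Lemma~\ref{finite}.

It also gives $\cW\subseteq\GFC\cap\res{\cW}$. Conversely, let
$M\in\GFC\cap\res{\cW}$, and take an exact sequence $0\to K\to W\to M\to0$ with
$W\in\cW$ and $K\in\res{\cW}$. The category $\GFC^\perp$ contains $\cW$ and is closed
under cokernels of monomorphisms, so it contains $K$. Hence the sequence splits,
and $M\in\cW$ by Lemma~\ref{props}(c). \qed
\end{para}

\section{Stability}\label{sec4}

We turn to Theorem~\ref{thmII}, beginning with the construction from~\cite{SSW0}
that it concerns.

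\begin{defn}\label{defG}
An exact complex $X$ with terms in a subcategory $\cV$ is a \emph{complete
$\cV$-resolution} if $\Hom(V,X)$ and $\Hom(X,V)$ are exact for all $V\in\cV$.
The cycles of such complexes form the subcategory $\cG(\cV)$, and $\cG^n$ is the
$n$th iterate of $\cG$. The complexes $0\to V\xrightarrow{=}V\to0$ show that
$\cV\subseteq\cG(\cV)$.
\end{defn}

In the next lemma, the argument for the Bass class is the one
in~\cite[(5.6)]{SSW}.

\begin{lem}\label{stable}
Let $X$ be an exact complex in $\GFC\cap\BC$. If $\Hom(C,X)$ is exact and
$\Hom(X,W)$ is exact for all $W\in\cW$, then the cycles $Z_i$ of $X$ lie in
$\GFC\cap\BC$.
\end{lem}

\begin{proof}
Lemma~\ref{cycles} gives $Z_i\perp\cW$ and $C\perp Z_i$ for all $i$.
Thus $Z_i\in\cL(\cL)=\GFC$ by Lemma~\ref{key} and Proposition~\ref{equal}.
The exact complex $Y=\Hom(C,X)$ has cycles $\Hom(C,Z_i)$. Since $X_i\in\BC$, we have
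$\Tor_{\geq1}(C,Y_i)=0$ and $C\otimes Y\cong X$. So
$\Tor_{\geq1}(C,\Hom(C,Z_i))=0$ by Lemma~\ref{cycles}. Finally, tensor
$Y_{i+2}\to Y_{i+1}\to\Hom(C,Z_i)\to0$ with $C$ and compare the result with
$X_{i+2}\to X_{i+1}\to Z_i\to0$. This shows that the evaluation map of $Z_i$ is
bijective.
\end{proof}

The following fact and the two lemmas after it are needed only for
Theorem~\ref{thmII}(b).

\begin{fact}\label{flat}
(a) Every module $N$ has a \emph{flat precover}, that is, a map $F\to N$ with $F$
flat through which every map from a flat module to $N$ factors~\cite{BEE}.
Such a map is surjective.

(b) If $d=\dim(R)$ is finite, then every flat module has projective dimension at
most $d$; see~\cite[Prop.~6]{Jen} and~\cite[Seconde partie, (3.2.6)]{RG}.
\end{fact}

\begin{lem}\label{generator}
For each $M\in\BC\cap\FC^\perp$ there is an exact sequence $0\to K\to W\to M\to0$
with $W\in\cW$ and $K\in\BC\cap\FC^\perp$.
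\end{lem}

\begin{proof}
Take a flat precover $F\to\Hom(C,M)$. Its adjoint $C\otimes F\to M$ is surjective
because $M\in\BC$, and by adjointness every map from a module in $\FC$ to $M$
factors through it. Since $\Ext^1(C\otimes F',M)=0$, it extends along~\eqref{dag}
to a map $W=C\otimes F^{**}\to M$, which has the same two properties.
Let $K$ be the kernel. As $W,M\in\FC^\perp$, the factorization property and the long
exact sequence give $K\in\FC^\perp$. In particular $C\perp K$, and
$$0\to\Hom(C,K)\to\Hom(C,W)\to\Hom(C,M)\to0$$
is exact. Since $W,M\in\BC$, the functors $\Tor_{\geq1}(C,-)$ vanish on the last two
terms. So they vanish on the first, and the sequence stays exact under $C\otimes-$.
By the five lemma the evaluation map of $K$ is bijective, so $K\in\BC$.
\end{proof}

The next argument follows~\cite[(5.13), (5.14)]{SSW}.

\begin{lem}\label{perp}
If $d=\dim(R)$ is finite, then $\cW^\perp=\FC^\perp$.
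\end{lem}

\begin{proof}
Let $F$ be flat. In the notation of Lemma~\ref{bidual}, set $F_0=F$ and
$F_{i+1}=(F_i)'$. For $G$ flat and $j\geq1$, we have
$\Ext^j(G,F_d)\cong\Ext^{j+d}(G,F)=0$ by Fact~\ref{flat}(b).
Thus $C\otimes F_d\in\cW$. For $N\in\cW^\perp$, the sequences~\eqref{dag} now give
$\Ext^j(C\otimes F,N)\cong\Ext^{j+d}(C\otimes F_d,N)=0$.
So $\cW^\perp\subseteq\FC^\perp$, and the other inclusion is clear.
\end{proof}

\begin{para}\label{pfII}
\textit{Proof of Theorem~\ref{thmII}.}
(a) The category $\GFC\cap\BC$ contains $\FC$, and hence both $C$ and $\cW$.
So Lemma~\ref{stable} applies to every complete $(\GFC\cap\BC)$-resolution.
This gives the case $n=1$, and the general case follows by iteration.

(b) Set $\cH=\GFC\cap\BC\cap\FC^\perp$, and note that
$\cW\subseteq\cH\subseteq\cW^\perp$. Let $X$ be a complete $\cV$-resolution, where
$\cV$ is $\cW$ or $\cH$. By Lemmas~\ref{cycles} and~\ref{perp}, its cycles lie in
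$\cW^\perp=\FC^\perp$. Hence $\Hom(C,X)$ is exact, and Lemma~\ref{stable} puts the
cycles in $\cH$. Thus $\cG(\cW)\subseteq\cH$ and $\cG(\cH)=\cH$.

It remains to show that $\cH\subseteq\cG(\cW)$. Given $M\in\cH$, splice the
resolution obtained by iterating Lemma~\ref{generator} with the sequences that
express $M\in\cL$. The result is an exact complex in $\cW$ having $M$ as a cycle.
The cycles to the left of $M$ lie in $\cW^\perp$ by construction, and they lie in
${}^\perp\cW$ because that category is closed under kernels of epimorphisms.
Dually, the cycles to the right of $M$ lie in ${}^\perp\cW\cap\cW^\perp$.
By Lemma~\ref{cycles}, the complex is a complete $\cW$-resolution. \qed
\end{para}

\end{document}
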